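\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\mathsf d}
\newcommand{\vv}{\mathsf v}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\St}{St}
\numberwithin{equation}{section}

\title[The Emde Boas constant for large exponents]{The Emde Boas constant of $C_2^r\oplus C_{2n}$ \\ and of $C_n^r$ for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao conjectured that $\nu(G)=\dd(G)-1$ for every nontrivial finite abelian group $G$, where $\nu(G)$ is the Emde Boas constant and $\dd(G)$ is the small Davenport constant. Geroldinger, Wang, and Yang found counterexamples $G=C_2^r\oplus C_{2n}$ with $r\in\{3,5,6\}$. We determine both invariants of these groups for every $r$ and all large odd $n$: we have $\dd(G)=\dd^*(G)+\lfloor (r-1)/3\rfloor$, and the conjecture fails exactly when $3\mid r$. For large even $n$ we characterize the equality $\dd(G)=\dd^*(G)$ and determine $\nu(G)$ whenever it holds. On the positive side, we deduce from a recent theorem on the Davenport constant that the conjecture holds for $C_n^r$ if $n$ is large with respect to $r$.
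\end{abstract}

\maketitle

\section{Introduction}

Let $G=C_{n_1}\oplus\ldots\oplus C_{n_k}$ with $1<n_1\mid\ldots\mid n_k$. The maximal length $\dd(G)$ of a zero-sum free sequence over $G$ is at least $\dd^*(G)=\sum_{i=1}^k(n_i-1)$. For a zero-sum free sequence $T$, let $M(T)$ be the set of nonzero elements of $G$ which are not subsequence sums of $T$. The {\it Emde Boas constant} $\nu(G)$, which goes back to \cite{Em69}, is the least $\ell\in\N_0$ with the following property: if $T$ is zero-sum free and $|T|\ge\ell$, then $M(T)$ lies in a {\it proper coset}, that is, in a coset $\alpha+H$ of a subgroup $H$ with $\alpha\notin H$. If $|G|$ is even and $H$ is required to have index two, then we obtain the invariant $\nu_2(G)$ of \cite{GY}. One has (see \cite[Section~1]{GWY})
\begin{equation}\label{basic}
\dd(G)-1\le\nu(G)\le\dd(G),\quad\text{and}\quad \nu(G)\le\nu_2(G)\le\dd(G)\ \text{ if $|G|$ is even}.
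\end{equation}
The following conjecture is due to Gao \cite{Ga00}.

\medskip\noindent
{\bf Conjecture A.} $\nu(G)=\dd(G)-1$ for all nontrivial finite abelian groups $G$.

\medskip
It is true for $p$-groups and in rank at most two, but it was recently disproved by Geroldinger, Wang, and Yang \cite{GWY}. Their counterexamples belong to the family $C_2^r\oplus C_{2n}$, for which the following is known in small rank (\cite{GY,GWY}).

\medskip\noindent
{\bf Theorem B.} Let $G=C_2^r\oplus C_{2n}$.
\begin{enumerate}
\item If $r\le2$, or if $r=4$ and $n>70$ is odd, then $\nu(G)=\dd(G)-1$.
\item If $r=3$, then $\nu(G)=\dd(G)$ if and only if $n\ge3$ is odd.
\item If $r\in\{5,6\}$, then $\nu(G)=\dd(G)$ for $n=3$, and $\nu(G)=\dd(G)-1$ for $n\le2$ and for $4\mid n$.
\end{enumerate}

\smallskip
These counterexamples have rank at most seven and exponent congruent to $2$ modulo $4$. A main obstacle to going further is that $\dd(G)$ has been unknown. For large odd $n$ it was found by Chen and Savchev \cite{CS} when $r=4$ and by Zhao \cite{Zh} when $r=5$. Liu \cite{Liu} studied the opposite range, where $n$ is fixed and $r$ grows. We determine both invariants in every rank. Throughout, we set
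\[
n_0(r)=4^{r+2}(r+2)!\,.
\]

\begin{theorem}\label{thm:1}
Let $G=C_2^r\oplus C_{2n}$, where $r\in\N$ and $n\ge n_0(r)$ is odd. Then
\[
\dd(G)=\dd^*(G)+\Big\lfloor\frac{r-1}3\Big\rfloor
\quad\text{and}\quad
\nu(G)=\nu_2(G)=\begin{cases}\dd(G),&3\mid r,\\ \dd(G)-1,&3\nmid r.\end{cases}
\]
\end{theorem}

In particular, Conjecture A has counterexamples of arbitrarily large rank. Some lower bound on $n$ is needed for both formulas. For the second this is shown by Theorem B.3. For the first it follows from \cite[Theorem~1.1]{Liu}, according to which $\dd(G)-\dd^*(G)$ grows only logarithmically in $r$ if $n$ is a fixed odd prime power. We have not optimized $n_0(r)$, and the results quoted above for $r\le5$ have better thresholds.

Let $q$ be the largest power of $2$ dividing $2n$. It was known that $\dd(G)=\dd^*(G)$ for $r\le q-1$ and that $\nu(G)=\dd(G)-1$ for $r\le q-2$ (see \cite[Sections~2 and~3]{GWY}). For large $n$ the exact thresholds are exponential in $q$.

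\begin{theorem}\label{thm:2}
Let $G=C_2^r\oplus C_{2n}$, where $r\in\N$ and $n\ge n_0(r)$ is not a power of $2$. Let $q$ be the largest power of $2$ dividing $2n$, and let $\rho_q=2^{q+1}-q-3$.
\begin{enumerate}
\item If $r<\rho_q$, then $\nu(G)=\nu_2(G)=\dd(G)-1=\dd^*(G)-1$.
\item If $r=\rho_q$, then $\nu(G)=\nu_2(G)=\dd(G)=\dd^*(G)$.
\item If $r>\rho_q$, then $\dd(G)>\dd^*(G)$.
\end{enumerate}
\end{theorem}

Thus the value $r=3$ in Theorem B.2 is the first member of the series $\rho_2=3$, $\rho_4=25$, $\rho_8=501,\ldots$, and the exponent of a counterexample can be divisible by any power of $2$.

The Open Problem of \cite{GWY} asks, in particular, whether Conjecture A holds for $C_n^r$. We reduce this to a question on the Davenport constant in rank $2r+2$.

\begin{theorem}\label{thm:3}
Let $n>r\ge1$. If $\dd(C_n^{2r+2})=\dd^*(C_n^{2r+2})$, then $\nu(C_n^r)=\dd(C_n^r)-1$.
\end{theorem}

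In a recent preprint, Gao, Geroldinger, Wang, and Zeng \cite[Theorem~1.2]{GGWZ} prove that for every $k\ge3$ one has $\dd(C_n^k)=k(n-1)$ for all sufficiently large $n$. Combined with their result, Theorem~\ref{thm:3} shows that {\it for every $r$, Conjecture A holds for $C_n^r$ for all but finitely many $n$}. The proofs of our three theorems do not depend on \cite{GGWZ}.

For Theorems~\ref{thm:1} and~\ref{thm:2}, we show that the subsequence sums of a long zero-sum free sequence are described by an integer-valued weight function on a binary code (Proposition~\ref{prop:lift}). Such functions obey strong $2$-adic restrictions (Section~\ref{sec:3}), which are matched by a construction (Proposition~\ref{prop:constr}). The two proofs are completed in Section~\ref{sec:5}, and Theorem~\ref{thm:3} is proved in Section~\ref{sec:6}. For even $n$ and $r>\rho_q$ we obtain only lower bounds, and we leave the following question open.

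\medskip\noindent
{\bf Open Problem.} Let $G=C_2^r\oplus C_{2n}$ with $q\ge4$, and let $2n/q$ be large with respect to $r$. Is $\dd(G)=\dd^*(G)+\lfloor (r-1)/\rho_q\rfloor$, and is $\nu(G)=\dd(G)$ equivalent to $\rho_q\mid r$?

\section{Background on Zero-Sums and on Binary Codes}\label{sec:2}

We use the notation of \cite{GH}. Thus $[a,b]$ is a discrete interval, sequences are written multiplicatively, and $|T|$ and $\sigma(T)$ are the length and the sum of a sequence $T$. If $T$ is zero-sum free, then $m\in M(T)$ if and only if $T(-m)$ is zero-sum free. Hence $M(T)=\emptyset$ if $|T|=\dd(G)$. The smallest coset containing a nonempty set $M$ is $M+\langle M-M\rangle$, whence
\begin{equation}\label{coset}
M\text{ lies in no proper coset}\iff M\cap\langle M-M\rangle\ne\emptyset .
\end{equation}
We also use that $\dd(G_1\oplus G_2)\ge\dd(G_1)+\dd(G_2)$.

\begin{lemma}\label{lem:BEN}
Let $n\ge3$. A zero-sum free sequence $B$ over $C_n$ with $|B|\ge(n+1)/2$ has a term of multiplicity at least $2|B|-n+1$.
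\end{lemma}

\begin{proof}
See \cite{BEN} or \cite[Theorem~5.4.5]{GH}.
\end{proof}

Vectors over $\F_2$ are always added modulo $2$. Their entries are read as the integers $0$ and $1$ when they occur as coefficients of rational numbers or of group elements. A subspace $K\subseteq\F_2^\ell$ of codimension at most $r$ has a {\it systematic basis}, given by a generator matrix in reduced echelon form. The supports of any $j$ vectors of such a basis cover at most $j+r$ positions.

For a finite set $Y$ and subspaces $C,D\subseteq\F_2^Y$, let $CD$ be the span of all pointwise products, and let $\St(C)=\{x\in\F_2^Y\colon xC\subseteq C\}$. We need the analogue of Kneser's Theorem due to Mirandola and Z\'emor.

\begin{lemma}\label{lem:kneser}
If $C,D\ne\{0\}$, then $\dim CD\ge\dim C+\dim D-\dim\St(CD)$.
\end{lemma}

\begin{proof}
See \cite[Theorem~3.3]{MZ}.
\end{proof}

Let $h\in\N$. We call a nonempty set $Y\subseteq\F_2^k$ {\it $h$-balanced} if every polynomial over $\F_2$ of degree at most $h$ has sum zero on $Y$. Such a set has even size and is a disjoint union of minimal $h$-balanced sets. We write $\xi^I=\prod_{j\in I}\xi_j$.

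\begin{lemma}\label{lem:balanced}
Let $Y$ be $h$-balanced, and let $a$ be the dimension of its affine hull.
\begin{enumerate}
\item $a\ge h+1$ and $|Y|-1-a\ge2^{h+1}-h-2$.
\item If $Y$ is minimal, then $|Y|\ge ha+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C^i\subseteq\F_2^Y$ be the space of polynomial functions of degree at most $i$. Then $\dim C^1=a+1$ and $C^i=C^1C^{i-1}$.

1. Let $\xi^I$ be a monomial of least degree with nonzero sum on $Y$, so $|I|\ge h+1$. For $j\ge1$, the monomials $\xi^J$ with $J\subseteq I$ and $|J|\ge j$ are independent modulo $C^{j-1}$. Indeed, given a relation, choose a largest $J$ occurring in it, multiply by $\xi^{I\setminus J}$, and sum over $Y$. All terms except $\xi^I$ have degree less than $|I|$, a contradiction. The cases $j=1$ and $j=2$ give $a\ge|I|$ and $|Y|-1-a\ge2^{|I|}-|I|-1$.

2. By minimality, $(C^h)^\perp$ consists of the constants. Hence $C^h$ is the space of all vectors of even weight, and $\St(C^h)$ consists of the constants. Since $\St(C^i)\subseteq\St(C^h)$, Lemma~\ref{lem:kneser} gives $\dim C^i\ge\dim C^{i-1}+a$ for $i\in[1,h]$. Thus $|Y|-1=\dim C^h\ge ha+1$.
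\end{proof}

\section{Some $2$-adic techniques}\label{sec:3}

The estimates of this section are in the spirit of Olson's group algebra method \cite{Ol} and of Ward's bound for divisible codes \cite{Wa}. Let $R=\Z_{(2)}$ be the ring of rationals with odd denominator, let $\vv_2$ be the $2$-adic valuation, and let $\vv_t$ be the valuation of $\F_2[[t]]$. For $a\in R$, the power $(1+t)^a\in\F_2[[t]]$ is defined, and $\vv_t((1+t)^a-1)=2^{\vv_2(a)}$.

Let $V$ be an $\F_2$-space of dimension $k$ with dual space $V^*$. For $\xi\in V^*$, let $[\xi]=(1-(-1)^\xi)/2$ be the associated function $V\to\{0,1\}\subseteq\Z$. By Fourier inversion, every $F\colon V\to\Q$ has a unique expansion
\[
F=F(0)+\sum_{0\ne\xi\in V^*}F_\xi\,[\xi] .
\]
We set
\[
X(F)=\{\xi\ne0\colon F_\xi\ne0\}\quad\text{and}\quad\nul(F)=|X(F)|-\dim\langle X(F)\rangle .
\]
Thus $\nul(F)$ is the dimension of the space of linear relations on $X(F)$, or equivalently of affine relations on $X(F)\cup\{0\}$. These dimensions do not increase on passing to subsets.

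Given a basis $(x_1,\ldots,x_k)$ of $V^*$, there is also a unique multilinear expansion $F=\sum_{I\subseteq[1,k]}c_I(F)x^I$, where $x^I=\prod_{j\in I}[x_j]$. If $F$ has values in $R$, then all $c_I(F)$ lie in $R$. Writing $\xi=\sum_j\xi_jx_j$ and expanding $(-1)^\xi=\prod_j(1-2\xi_j[x_j])$, we get
\begin{equation}\label{cI}
c_I(F)=(-2)^{|I|-1}\sum_{\xi\ne0} F_\xi\,\xi^I\qquad\text{for }I\ne\emptyset .
\end{equation}
For $F\colon V\to R$ we define
\[
W(F)=\sum_{v\in V}(1+t)^{F(v)}\in\F_2[[t]]\quad\text{and}\quad\delta(F)=\max\{0,\,k-\vv_t(W(F))\}.
\]
Weights $\omega_1,\ldots,\omega_k\ge0$ are {\it admissible} for $F$ if $\omega(I):=\sum_{j\in I}\omega_j\le2^{\vv_2(c_I(F))}$ for all $I\ne\emptyset$.

\begin{lemma}\label{lem:weights}
If $\omega$ is admissible for $F\colon V\to R$, then the coefficient of $x^J$ in the multilinear expansion of $(1+t)^F$ has valuation at least $\omega(J)$. In particular, $\vv_t(W(F))\ge\omega_1+\ldots+\omega_k$.
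\end{lemma}

\begin{proof}
For the first claim, expand
\[
(1+t)^F=(1+t)^{F(0)}\prod_{I\ne\emptyset}\Big(1+\big((1+t)^{c_I(F)}-1\big)x^I\Big).
\]
In characteristic two, summation over $V$ extracts the coefficient of $x^{[1,k]}$.
\end{proof}

Let $q\ge2$ be a power of $2$. We say that $F$ is {\it $q$-regular} if $F=\mu+qf$, where $\mu,f\colon V\to R$ and $\mu_\xi\in R$ for all $\xi$. This property is inherited by the functions $v\mapsto F(u+v)$ on any subspace of $V$. The {\it level} of $f$ is the least $h\in\N_0$ with $2^hf_\xi\in R$ for all $\xi$, and we put $X_j=\{\xi\ne0\colon\vv_2(f_\xi)=-j\}$. Note that $X_j\subseteq X(F)$ if $2^j>q$.

\begin{lemma}\label{lem:level}
Let $F=\mu+qf$ be $q$-regular.
\begin{enumerate}
\item If $f$ has level $h\ge1$, then one of the sets $X_h$ and $X_h\cup\{0\}$ is $h$-balanced.
\item Suppose that $4F_\xi\in R$ for all $\xi$, that $2F_\xi\in R$ for $\xi\notin\langle x_1,\ldots,x_a\rangle$, and that $F_\xi\in R$ for $\xi\notin\langle x_1,\ldots,x_{a+b}\rangle$. Then the weights $1/2$ on $[1,a]$, $2/3$ on $[a+1,a+b]$, and $1$ elsewhere are admissible for $F$.
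\end{enumerate}
\end{lemma}

\begin{proof}
1. For $1\le|I|\le h$, \eqref{cI} gives $\vv_2(\sum_\xi f_\xi\xi^I)\ge1-|I|>-h$. Hence $\sum_{\xi\in X_h}\xi^I$ is even. It remains to adjoin $0$ if $|X_h|$ is odd.

2. The condition is trivial for $|I|=1$. If $|I|\ge2$, then $c_I(F)\in2R$ by regularity and \eqref{cI}. Using \eqref{cI} again, we see that $\vv_2(c_I(F))$ is at least $\max\{1,|I|-3\}$ in all cases, at least $\max\{1,|I|-2\}$ if $I\not\subseteq[1,a]$, and at least $|I|-1$ if $I\not\subseteq[1,a+b]$. The corresponding powers of $2$ are at least $|I|/2$, $2|I|/3$, and $|I|$.
\end{proof}

\begin{proposition}\label{prop:q}
Let $F=\mu+qf$ be $q$-regular with $\nul(F)\le\rho_q$. Then $\vv_2(c_I(f))\ge|I|-q$ for every basis and every $I$, and $\delta(F)=0$.
\end{proposition}

\begin{proof}
If $f$ had level at least $q$, then $X(F)\cup\{0\}$ would contain a $q$-balanced set, and Lemma~\ref{lem:balanced}.1 would give $\nul(F)\ge2^{q+1}-q-2>\rho_q$. So the level is at most $q-1$, and the first claim follows from \eqref{cI}. For $I\ne\emptyset$ we obtain
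\[
2^{\vv_2(c_I(F))}\ge\min\big\{2^{|I|-1},\,q\,2^{\max\{0,|I|-q\}}\big\}\ge|I| .
\]
Thus the constant weight $1$ is admissible, and $\delta(F)=0$ by Lemma~\ref{lem:weights}.
\end{proof}

\begin{theorem}\label{thm:defect}
Let $F\colon V\to R$ be $2$-regular.
\begin{enumerate}
\item If $\delta(F)\ge1$, then $\nul(F)\ge3\delta(F)+1$.
\item If $2F_\xi\notin R$ for some $\xi$, then $\nul(F)\ge3\delta(F)+3$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $\dim V$. Let $F=\mu+2f$, and let $h$ be the level of $f$. The hypothesis of 2.\ means that $h\ge3$. If $h\le1$, then Lemma~\ref{lem:level}.2 with $a=b=0$ gives $\delta(F)=0$, and there is nothing to prove. We distinguish two further cases.

\smallskip\noindent
CASE 1: $h\ge4$.

By Lemma~\ref{lem:level}.1, there is a minimal $4$-balanced set $Y\subseteq X(F)\cup\{0\}$. If $a$ is its affine dimension, then $a\ge5$ and $|Y|\ge4a+2$. Choose a subspace $E\subseteq\langle Y-Y\rangle$ of dimension $a-1$, and let $V'\subsetneq V$ be its annihilator. Then $W(F)$ is the sum of the series $W(F')$, where $F'(v)=F(u+v)$ for $v\in V'$ and $u$ runs through representatives of $V/V'$. Hence $\delta(F)\le\delta(F')+a-1$ for one of these functions.

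The set $X(F')\cup\{0\}$ lies in the image of $X(F)\cup\{0\}$ in $V^*/E$. On passing to this image, the dimension of the span drops by $a-1$, while $Y$ collapses to two points. Therefore
\[
\nul(F')\le\nul(F)-(|Y|-2)+(a-1)\le\nul(F)-3a-1 .
\]
Since $\nul(F')\ge3\delta(F')$ by induction, we obtain $\nul(F)\ge3\delta(F)+4$.

\smallskip\noindent
CASE 2: $h\in\{2,3\}$.

Choose the basis such that $\langle X_3\rangle=\langle x_1,\ldots,x_a\rangle$ and $\langle X_2\cup X_3\rangle=\langle x_1,\ldots,x_{a+b}\rangle$. Lemmas~\ref{lem:weights} and~\ref{lem:level}.2 and the inclusion $X_2\cup X_3\subseteq X(F)$ give
\begin{equation}\label{ab}
3\delta(F)\le\tfrac32a+b\quad\text{and}\quad\nul(F)\ge|X_3|-a+|X_2|-b .
\end{equation}
Let $I\subseteq[a+1,a+b]$ with $|I|\in\{1,2\}$. Then $\xi^I=0$ on $X_3$, so \eqref{cI}, applied to $f$, shows that $\sum_{\xi\in X_2}\xi^I$ is even. Thus the $b$ independent vectors $(\xi_j)_{\xi\in X_2}$ with $j\in[a+1,a+b]$ span a code $C$ with $C\subseteq C^\perp$. In particular, $|X_2|\ge2b$.

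Let $h=3$. Decompose the $3$-balanced set $Y\in\{X_3,X_3\cup\{0\}\}$ into minimal ones $Y_i$, of affine dimensions $a_i\ge4$. Each $|Y_i|$ is even and at least $\max\{a_i+12,3a_i+2\}$ by Lemma~\ref{lem:balanced}. Considering $a_i=4$, $a_i=5$, and $a_i\ge6$, we find that $|Y_i|>\frac52(a_i+1)+2$. With $\eta=|Y|-|X_3|\in\{0,1\}$, we have $a\le\sum_i(a_i+1)-\eta$, because a set containing $0$ has equal linear and affine dimension. Hence $|X_3|>\frac52a+2$, and \eqref{ab} yields $\nul(F)>3\delta(F)+2$.

Let $h=2$, so $a=0$. If $|X_2|>2b$, then we are done by \eqref{ab}. Otherwise $C=C^\perp$. All words of $C$ have even weight, so $C$ contains the all-one vector. Hence there is $w\in V$ with $\xi(w)=1$ for all $\xi\in X_2$. We may choose $x_1,\ldots,x_b$ such that $x_1(w)=1$ and $x_2(w)=\ldots=x_b(w)=0$, and then $\xi_1=1$ for all $\xi\in X_2$. We assert that $\omega_1$ can be raised to $1$. The bounds in the proof of Lemma~\ref{lem:level}.2 give $2^{\vv_2(c_I(F))}\ge|I|$ unless $I\subseteq[1,b]$ and $|I|=3$. If such a set $I$ contains $1$, then $\sum_{\xi\in X_2}\xi^I=\sum_{\xi\in X_2}\xi^{I\setminus\{1\}}$ is even, so $c_I(F)\in4R$. This proves the assertion, and it follows that $3\delta(F)\le b-1\le\nul(F)-1$.
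\end{proof}

\section{Long zero-sum free sequences over $C_2^r\oplus C_{2n}$}\label{sec:4}

In this section and the next, $N=2n$ and $q$ is the largest power of $2$ dividing $N$. Let $G=C_2^r\oplus C_N$ and $s=2^{r+1}=|G/2G|$, so that $\dd^*(G)=N-1+r$ and $n_0(r)=4s^2(r+2)!$. Results of the following type are due to Schmid \cite{Sc} and to Chen and Savchev \cite{CS}. We prove the weak form that we need.

\begin{lemma}\label{lem:heavy}
Let $n\ge n_0(r)$, and let $T$ be zero-sum free over $G$ with $|T|\ge N-1$. Then $T$ has a term $e$ of order $N$ such that $2g=2e$ for at least $N-4s$ terms $g$ of $T$.
\end{lemma}

\begin{proof}
We can form $n-s/2$ disjoint pairs of terms, each within one coset of $2G\cong C_n$. Their sums form a zero-sum free sequence over $2G$. By Lemma~\ref{lem:BEN}, at least $n-s+1$ pairs have the same sum $b$. Then $\ord(b)>n/2$, so $b$ generates $2G$. If a nontrivial subsequence meets at most two of these pairs and has sum $xb$ with $x\in[1,n]$, then $x\le s$, since otherwise $n-x$ further pairs would complete it to a zero-sum.

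Let $gg'$ and $hh'$ be two of these pairs lying in the same coset. Then $g+h=xb$ and $g'+h'=x'b$ with $x,x'\in[1,s]$ and $x+x'\equiv2\pmod n$. Thus $x=1$ and $h=g'$. By symmetry $h=g$, whence $g=g'$ and $2g=b$. So all but at most $s$ of the pairs consist of terms $g$ with $2g=b$, which gives at least $N-4s$ such terms. Let $e$ be one of them. If $\ord(e)\ne N$, then $n$ is odd and $e=\frac{n+1}2b$, contradicting $\frac{n+1}2>s$.
\end{proof}

Let $T=g_1\cdot\ldots\cdot g_\ell$ and $e$ be as in Lemma~\ref{lem:heavy}. Then $G=G_0\oplus\langle e\rangle$ with $G_0\cong C_2^r$, and we write $g=\pi(g)+\psi(g)e$ with $\pi(g)\in G_0$ and $\psi(g)\in[0,N-1]$. For $m\in M(T)\cup\{0\}$ we set
\[
Z_m=\Big\{v\in\F_2^\ell\colon\sum_iv_i\pi(g_i)=\pi(m)\Big\},\qquad F_m(v)=\psi\Big(\sum_iv_ig_i-m\Big)\ \text{ for }v\in Z_m .
\]
Then $K=Z_0$ is a subspace of codimension at most $r$ (the selection code of \cite{Liu}), every nonempty $Z_m$ is a coset of $K$, and
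\begin{equation}\label{zero}
F_m(v)=0\iff m=0\text{ and }v=0 .
\end{equation}

\begin{proposition}\label{prop:lift}
In this situation there are $\lambda_1,\ldots,\lambda_\ell\in\Q$ and $y_m\in\Q$ such that
\[
F_m(v)=y_m+\sum_{i=1}^\ell\lambda_iv_i\qquad\text{for all }m\in M(T)\cup\{0\}\text{ and all }v\in Z_m .
\]
Moreover, $y_0=0$, and $\lambda_i=0$ whenever the $i$th coordinate vanishes on $K$.
\end{proposition}

\begin{proof}
Call $i$ {\it heavy} if $2g_i=2e$, and let $h(v)$ be the number of heavy $i$ with $v_i=1$. We first show that
\begin{equation}\label{approx}
-s\le F_m(v)-h(v)\le5s\qquad\text{for }v\in Z_m .
\end{equation}
If $F_m(v)$ is odd, we switch the coordinate of one term equal to $e$. By \eqref{zero}, this changes $F_m(v)$ and $h(v)$ by the same amount $\pm1$. So we may assume that $F_m(v)=2x$. The heavy terms take at most $s$ values. Hence there are at least $(h(v)-s)/2$ disjoint pairs of equal heavy terms inside $\supp(v)$, and at least $(N-5s-h(v))/2$ such pairs outside. Each pair has sum $2e$. By \eqref{zero}, there are at most $x$ pairs inside and fewer than $n-x$ outside. This proves \eqref{approx}.

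Let $\chi$ be a nontrivial character of $K$, and let
\[
P_\chi=\{i\colon(-1)^{w_i}=\chi(w)\text{ for all }w\in K\}.
\]
Choose $w^*$ in a systematic basis of $K$ with $\chi(w^*)=-1$. Then $P_\chi\subseteq\supp(w^*)$ and $|\supp(w^*)|\le r+1$. For each $i\in\supp(w^*)\setminus P_\chi$ choose $w\in K$ with $(-1)^{w_i}\ne\chi(w)$, and let $L$ be spanned by these vectors and $w^*$. Then $|L|\le2s$, and orthogonality of characters gives, for all $v\in\F_2^\ell$,
\begin{equation}\label{orth}
\sum_{w\in L}\chi(w)\,(v+w)_i=\begin{cases}-\frac12|L|(-1)^{v_i},&i\in P_\chi,\\0,&i\notin P_\chi.\end{cases}
\end{equation}
Put $A_m(v)=\sum_{w\in L}\chi(w)F_m(v+w)$. Pairing $w$ with $w+w^*$ and using \eqref{approx}, we get $|A_m(v)|\le s(6s+r+1)\le7s^2$. Consider the linear system
\[
\sum_{i\in P_\chi}(-1)^{v_i}\beta_i=A_m(v)\qquad(m\in M(T)\cup\{0\},\ v\in Z_m).
\]
By \eqref{orth}, it has the solution $\beta_i=-\frac12|L|\psi(g_i)$ modulo $N$. Let $j\in[0,r+1]$ be the rank over $\Q$ of its coefficient matrix. Then every minor of order $j+1$ of the augmented matrix is divisible by $N$. It has absolute value at most $7s^2(r+2)!<N$, and so it vanishes. Hence there is a rational solution $(\beta_i)$, and we put $\lambda_i=-2\beta_i/|L|$ for $i\in P_\chi$. (If $P_\chi=\emptyset$, the argument shows that all $A_m(v)$ vanish.)

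The sets $P_\chi$ are disjoint, and we put $\lambda_i=0$ for the remaining indices. By \eqref{orth}, the function $D(v)=F_m(v)-\sum_i\lambda_iv_i$ satisfies $\sum_{w\in L}\chi(w)D(v+w)=0$ for all $v\in Z_m$. Summing over the cosets of $L$, we get $\sum_{w\in K}\chi(w)D(v+w)=0$. As this holds for every nontrivial $\chi$, the function $D$ is constant on $Z_m$.
\end{proof}

Next we give the lower bounds. The case $q=2$, $j=1$ corresponds to the counterexample of \cite{GWY} in rank four. For larger $j$ we glue $j$ blocks and save one coordinate at each junction. A similar saving occurs in the amalgamated direct sum of covering codes \cite{GS} and, for the groups $C_n^r$, in \cite[Section~3]{GGWZ}.

\begin{proposition}\label{prop:constr}
Let $1\le j<N/q$, let $G=C_2^{j\rho_q}\oplus C_N$, and let $G'=C_2\oplus G$. Then
\[
\dd(G')\ge\dd^*(G')+j\qquad\text{and}\qquad\nu(G)\ge\dd^*(G)+j-1 .
\]
\end{proposition}

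\begin{proof}
Let $V=(\F_2^{q+1})^j$, with blocks $x_i=(x_{i,0},\ldots,x_{i,q})$ of coordinates, and define $\tau_i\in V^*$ by $\tau_1=0$ and $\tau_{i+1}=\tau_i+x_{i,0}$. For $y\in\{0,1\}^{q+1}$, let $|y|$ be the sum and $p(y)$ the product of its entries. We set
\[
\mu=\frac{qj}2+\sum_{i=1}^j(-1)^{\tau_i}\Big(|x_i|-\frac q2\Big),\qquad f=-\sum_{i=1}^j(-1)^{\tau_i}p(x_i),\qquad F=\mu+qf .
\]
The function $\theta(y)=|y|-qp(y)$ has values in $[0,q]$ and vanishes only at $0$. Block $i$ contributes $\theta(x_i)$ to $F$ if $\tau_i=0$, and $q-\theta(x_i)$ otherwise. At the first nonzero block we have $\tau_i=0$. Hence $F(0)=\mu(0)=0$ and $F(v)\in[1,qj]$ for $v\ne0$.

In both expansions
\[
|y|-\frac q2=\frac12\Big(1-\sum_{l=0}^q(-1)^{y_l}\Big)\quad\text{and}\quad p(y)=2^{-q-1}\prod_{l=0}^q\big(1-(-1)^{y_l}\big),
\]
the coefficients of $1$ and of $(-1)^{y_0}$ are opposite. Block $i$ involves only linear forms in $\tau_i+\langle x_{i,0},\ldots,x_{i,q}\rangle$. The cosets for $i$ and $i+1$ meet precisely in $\tau_{i+1}$, where the two contributions cancel, and there are no other intersections. Let $X$ be the union of the $j$ cosets with $\tau_1,\ldots,\tau_j$ removed. Then
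\[
|X|=j(2^{q+1}-2)+1,\qquad X(\mu)\cup X(F)\subseteq X,\qquad\mu_\xi\in\Z,\qquad F_\xi\in\Z[1/2].
\]
Since $F$ vanishes only at $0$, the map $v\mapsto(\xi(v))_{\xi\in X}$ is injective. Its image $C\subseteq\F_2^X$ therefore has codimension $|X|-j(q+1)=j\rho_q+1$, and we identify $G'$ with $\F_2^X/C\oplus\langle e\rangle$, where $\ord(e)=N$.

Choose integers $a_\xi$ with $a_\xi\equiv\mu_\xi\pmod q$ and $a_\xi\equiv F_\xi\pmod{N/q}$. Then $\sum_\xi a_\xi[\xi]\equiv F\pmod N$ on $V$. Let $g_\xi=\bar e_\xi+a_\xi e$, where $\bar e_\xi$ is the class of the unit vector at $\xi$, and let
\[
S=e^{N-1-qj}\prod_{\xi\in X}g_\xi .
\]
If the sum of a nontrivial subsequence lies in $\langle e\rangle$, then it equals $(F(v)+c)e$ with $v\in V$ and $c\in[0,N-1-qj]$ not both zero. Hence $S$ is zero-sum free, and $|S|=\dd^*(G')+j$.

Let $\xi'=x_{1,1}$, $\xi''=x_{1,0}+x_{1,2}$, and $\xi'''=\xi'+\xi''$, and let $h_1,h_2,h_3$ be the corresponding terms of $S$. The sum of these three coordinates vanishes on $C$, so it defines a homomorphism $G'\to\F_2$ with $e\mapsto0$. Its kernel can be identified with $G$, and it contains all terms of $T=S(h_1h_2h_3)^{-1}$. Thus $|T|=\dd^*(G)+j-2$, and the set $M=M(T)\subseteq G$ contains $-h_1-h_2$, $-h_1-h_3$, and $-h_2-h_3$. Since $\mu_{\xi'}=1$, $\mu_{\xi'''}=0$, and $f_{\xi'}=f_{\xi'''}$, we have $2(h_1-h_3)=2e$. Therefore $\langle M-M\rangle$ contains $h_1-h_3$, $h_2-h_3$, and $2G'$, and hence also $h_1+h_2$. By \eqref{coset}, we get $\nu(G)>|T|$.
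\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:5}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
Let $T$ be zero-sum free over $G$ of length $\ell\ge N-1$. We use the notation of Proposition~\ref{prop:lift} and set $k=\dim K$ and $\mu(v)=\sum_i\psi(g_i)v_i$. Since $F_m\equiv\mu-\psi(m)\pmod N$, we can write
\[
F_m=\mu-\psi(m)+qf_m\quad\text{with }f_m\colon Z_m\to\Z .
\]
Here $f_m$ differs by a constant from $\alpha(v)=\sum_i\alpha_iv_i$, where $\alpha_i=(\lambda_i-\psi(g_i))/q$, and $f_0=\alpha$ on $K$. By \eqref{zero}, the polynomials $W_m=\sum_{v\in Z_m}(1+t)^{F_m(v)}\in\F_2[t]$ satisfy
\begin{equation}\label{W}
\deg W_m\le N-1,\qquad W_0(1)=1,\qquad W_m(1)=0\ \text{ for }m\in M(T).
\end{equation}

\smallskip
1. {\it The Davenport constant.} The function $F_0$ on $K$ is $q$-regular. The set $X(F_0)$ consists of coordinate forms, and the $\ell$ coordinate forms span $K^*$, so $\nul(F_0)\le\ell-k\le r$. By \eqref{W}, we have $\vv_t(W_0)\le N-1$, whence
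\[
\ell\le k+r\le\dd^*(G)+\delta(F_0).
\]
If $r\le\rho_q$, then Proposition~\ref{prop:q} gives $\dd(G)=\dd^*(G)$. If $q=2$, then Theorem~\ref{thm:defect}.1 gives $\dd(G)\le\dd^*(G)+\lfloor(r-1)/3\rfloor$. The reverse inequality and Theorem~\ref{thm:2}.3 follow from Proposition~\ref{prop:constr}, after adding summands $C_2$.

\smallskip
2. {\it The cases with $\nu(G)=\dd(G)$.} Let $r=j\rho_q$, where $q=2$ or $j=1$. By 1., we have $\dd(G)=\dd^*(G)+j-1$. Proposition~\ref{prop:constr} and \eqref{basic} give $\nu(G)=\nu_2(G)=\dd(G)$.

\smallskip
3. {\it The cases with $\nu(G)=\dd(G)-1$.} Suppose that $r<\rho_q$, or that $q=2$, $r\ge4$, and $3\nmid r$. Let $\varepsilon=\dd(G)-\dd^*(G)$ and $\ell=\dd(G)-1$. We may assume that $M=M(T)\ne\emptyset$. By \eqref{basic}, it suffices to show that $M$ avoids a subgroup of index two.

Suppose that all terms of $T$ lie in such a subgroup $H$. If $m\in M\cap H$ and $g\notin H$, then $T(-m)g$ is zero-sum free of length $\dd(G)+1$. Hence $M\cap H=\emptyset$. We may therefore assume that the $\pi(g_i)$ span $G_0$. Then all $Z_m$ are nonempty and $k=N-2+\varepsilon$. We shall prove the following assertion.

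\begin{enumerate}
\item[{\bf A1.}\,] There are $A\in\F_2$ and an affine map $B\colon G_0\to\F_2$ such that, for all $m\in M\cup\{0\}$,
\[
(1+t)^{\psi(m)}W_m\equiv At^{N-2}+B(\pi(m))t^{N-1}\pmod{t^N}.
\]
\end{enumerate}

If {\bf A1} holds, then \eqref{W} gives $W_m=At^{N-2}+\big(B(\pi(m))+A\psi(m)\big)t^{N-1}$. Evaluating at $t=1$, we see that the homomorphism
\[
G\to\F_2,\qquad g\mapsto B(\pi(g))+B(0)+A\psi(g),
\]
equals $1$ on $M$. So its kernel is the required subgroup.

To prove {\bf A1}, we consider for $m\in M$ the subspace
\[
K_m=(K\times\{0\})\cup(Z_m\times\{1\})\subseteq\F_2^{\ell+1}
\]
of dimension $k+1$, and on it the function $\widetilde F_m=\sum_i\lambda_iv_i+y_mv_{\ell+1}$. It equals $F_0$ and $F_m$ on the two halves of $K_m$. It is $q$-regular, because $\widetilde F_m=(\mu-\psi(m)v_{\ell+1})+q\tilde f_m$, where $\tilde f_m$ equals $f_0$ and $f_m$ on the two halves. Since $W(\widetilde F_m)=W_0+W_m\ne0$, we obtain as in 1.\ that
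\begin{equation}\label{ext}
\nul(\widetilde F_m)\le r\qquad\text{and}\qquad\delta(\widetilde F_m)\ge\varepsilon .
\end{equation}
We distinguish two cases.

\smallskip\noindent
CASE 1: $q=2$, $r\ge4$, and $3\nmid r$.

Here $\varepsilon\ge1$ and $r\in\{3\varepsilon+1,3\varepsilon+2\}$. By \eqref{ext} and Theorem~\ref{thm:defect}, all coefficients $(\widetilde F_m)_\xi$ lie in $\frac12R$, and $\nul(\widetilde F_m)\ge r-1$. The latter shows that at most one pair of coordinates coincides on $K_m$.

Let $J=\{i\in[1,\ell]\colon2\lambda_i\notin R\}$ and $i\in J$. The $i$th coordinate does not vanish on $K$, so on $K_m$ it is nonzero and different from the last coordinate. As the corresponding coefficient of $\widetilde F_m$ lies in $\frac12R$, it coincides on $K_m$ with another coordinate from $J$. Hence either $J=\emptyset$, or $J=\{i,i'\}$ with $\lambda_i+\lambda_{i'}\in\frac12R$ and $v_i=v_{i'}$ on every $K_m$. In the second case we replace $(\lambda_i,\lambda_{i'})$ by $(\lambda_i+\lambda_{i'},0)$. So we may assume that $4\alpha_i\in R$ for all $i$.

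Let $P=\{i\colon2\alpha_i\notin R\}$. For $v\in K$ and $u\in\F_2^\ell$, the number
\[
\alpha(v+u)-\alpha(u)=f_0(v)-2\sum_i\alpha_iu_iv_i
\]
lies in $R$ if and only if $\sum_{i\in P}u_iv_i$ is even. Let $U$ be the subspace of those $u$ for which this holds for all $v\in K$. It contains $K$, all $Z_m$, and $U_0=\{u\colon u_i=0\text{ for }i\in P\}$. Replacing the coordinates outside $P$ by zero embeds $U/U_0$ into $K^\perp$, whence $\dim U/U_0\le r$.

Choose a basis of $U$ which contains bases of $K$ and of $U_0$, and let $U'$ be spanned by the basis vectors outside $K$. On $U=K\oplus U'$ we define the $2$-regular function
\[
\Phi(v+u)=\mu(v+u)+2\big(\alpha(v+u)-\alpha(u)\big)\qquad(v\in K,\ u\in U').
\]
All $\Phi_\xi$ lie in $\frac12R$. If $\Phi_\xi\notin R$, then $\xi$ is one of the forms $(v+u)_i$ and $u_i$ with $i\in P$, and these vanish on all basis vectors lying in $U_0$. By Lemma~\ref{lem:level}.2, $\Phi$ has admissible weights which equal $2/3$ on at most $r$ coordinates and $1$ on the others. We view $\sum_{v\in K}(1+t)^{\Phi(v+u)}$ as a multilinear polynomial in the coordinates of $u\in U'$. By Lemma~\ref{lem:weights}, its coefficients in degree $j$ have valuation at least $k+j-r/3>N-3+j$. Thus
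\begin{equation}\label{Phi}
\sum_{v\in K}(1+t)^{\Phi(v+u)}\equiv At^{N-2}+B(u)t^{N-1}\pmod{t^N},
\end{equation}
where $A\in\F_2$ and $B$ is affine on $U'$. The map $u\mapsto\sum_iu_i\pi(g_i)$ embeds $U'$ into $G_0$, and we extend $B$ to $G_0$. If $Z_m=K+u$ with $u\in U'$, then $F_m+\psi(m)=\Phi+2f_m(u)$ on $Z_m$. Since $(1+t)^{2f_m(u)}\equiv1\pmod{t^2}$, {\bf A1} follows.

\smallskip\noindent
CASE 2: $r<\rho_q$.

Here $k=N-2$. Let $x_1,\ldots,x_k$ be the coordinates on $K$ with respect to a systematic basis. Let $\F_2^\ell=K\oplus U'$, identify $U'$ with $G_0$ as above, and write $Z_m=K+u_m$ with $u_m\in U'$. We expand $f_m(\,\cdot+u_m)=\sum_Ic_I(m)x^I$ on $K$. Then $\tilde f_m$ has the coefficients $c_I(0)$ at $x^I$ and $c_I(m)-c_I(0)$ at $x^Iv_{\ell+1}$. By \eqref{ext} and Proposition~\ref{prop:q},
\begin{equation}\label{val}
\vv_2(c_I(0))\ge|I|-q\qquad\text{and}\qquad\vv_2\big(c_I(m)-c_I(0)\big)\ge|I|+1-q .
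\end{equation}

Let $|I|=q-1$. We show that $c_I(m)$ modulo $2$ is an affine function of $u_m$. Let $L\subseteq K$ be spanned by the basis vectors indexed by $I$. At most $q-1+r<4(2^{q-1}-1)$ of the $\ell$ coordinates are nonzero on $L$. So there is a nontrivial character $\chi$ of $L$ for which $P=\{i\colon(-1)^{w_i}=\chi(w)\text{ for all }w\in L\}$ has at most three elements. By M\"obius inversion and orthogonality,
\[
c_I(m)\equiv\sum_{w\in L}\chi(w)f_m(w+u_m)=\gamma(u_m)\pmod2,\quad\text{where}\quad\gamma(u)=-\frac{|L|}2\sum_{i\in P}(-1)^{u_i}\alpha_i .
\]
After renumbering and inserting zero coefficients, we have $\gamma(u)=\pm\Gamma(u_1+u_3,u_2+u_3)$, where $\Gamma(a,b)=(-1)^a\beta_1+(-1)^b\beta_2+\beta_3$ with $\beta_i\in\Q$. On the set of points of $\F_2^2$ where $\Gamma$ is integral, its parity agrees with an affine function. This is clear if there are at most three such points, and otherwise it follows from $\Gamma(0,0)+\Gamma(1,1)=\Gamma(0,1)+\Gamma(1,0)$.

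Thus $c_I(m)\equiv c_I(0)+z_I(u_m)\pmod2$, where $z_I$ is the sum, taken in $\Z$, of some of the coordinates with respect to a fixed basis of $U'$. On $K\oplus U'$ we define
\[
\Phi=\mu+q\sum_Ic_I(0)x^I+q\sum_{|I|=q-1}z_Ix^I .
\]
By \eqref{cI} and \eqref{val}, the constant weight $1$ is admissible for $\Phi$, so Lemma~\ref{lem:weights} again yields \eqref{Phi}. On $Z_m$ we have $F_m+\psi(m)=\Phi+\Delta$, where $\Delta=q\sum_Ie_Ix^I$ with $e_I\in\Z$. Here $e_I$ is even if $|I|=q-1$, and $\vv_2(e_I)\ge|I|+1-q$ if $|I|\ge q$. Hence $2^{\vv_2(qe_I)}\ge|I|+2$ for all $I$, including $I=\emptyset$. As in Lemma~\ref{lem:weights}, the coefficient of $x^J$ has valuation at least $|J|+2$ in $(1+t)^\Delta-1$, and at least $|J|$ in the restriction of $(1+t)^\Phi$ to $Z_m$. So the sums of $(1+t)^{\Phi+\Delta}$ and of $(1+t)^\Phi$ over $Z_m$ agree modulo $t^{k+2}=t^N$, and {\bf A1} follows.
\end{proof}

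\section{Proof of Theorem \ref{thm:3}}\label{sec:6}

Let $a,b\in\N$. We say that a zero-sum free sequence $T$ has {\it type} $(a,b)$ if there is an equation
\begin{equation}\label{type}
x_1+\ldots+x_a=y_1+\ldots+y_b\qquad\text{with all }x_i,y_i\in-M(T),
\end{equation}
where repetitions are allowed. In this case $T$ also has the types $(b,a)$ and $(a+1,b+1)$.

\begin{lemma}\label{lem:step}
Let $G$ be a finite abelian group and $b\ge n\ge2$. If $T$ is a zero-sum free sequence over $G$ of type $(a,b)$, then there is a zero-sum free sequence over $G\oplus C_n$ of length $|T|+n-1$ and of type $(a+1,b-n+1)$.
\end{lemma}

\begin{proof}
Let $C_n=\langle e\rangle$. With the notation of \eqref{type}, we set
\[
T'=T\prod_{i=1}^{n-1}(e+y_i)\qquad\text{and}\qquad x'=x_1+e-(y_1+\ldots+y_{n-1}).
\]
A subsequence of $T'$ with sum in $G$ contains none of the new terms. So $T'$ is zero-sum free and $M(T)\subseteq M(T')$. A nontrivial zero-sum subsequence of $T'(-e)$ would contain $-e$ and exactly one term $e+y_i$, contradicting $y_i\in-M(T)$. A nontrivial zero-sum subsequence of $T'x'$ would contain $x'$ and all terms $e+y_i$. These have total sum $x_1$, contradicting $x_1\in-M(T)$. Hence $-e$ and $x'$ lie in $-M(T')$, and
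\[
(-e)+x'+x_2+\ldots+x_a=y_n+\ldots+y_b .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
The hypothesis implies that $\dd(C_n^k)=k(n-1)$ for all $k\le2r+2$. Suppose that there is a zero-sum free sequence $T$ over $C_n^r$ of length $r(n-1)-1$ such that $L=-M(T)$ lies in no proper coset. By \eqref{coset}, there is $x\in L\cap\langle L-L\rangle$. Since $y-y'=y+(n-1)y'$, we can write
\[
x=y_1+\ldots+y_{jn}\qquad\text{with }y_i\in L .
\]
We choose $j$ minimal, and note that $j\ge1$ because $x\ne0$. By minimality, the sequence $\prod_i(y_i,1)$ over $C_n^r\oplus\Z/n\Z$ is zero-sum free. Thus $jn\le(r+1)(n-1)$, whence $j\le r\le n-1$.

The sequence $T$ has type $(1,jn)$. Applying Lemma~\ref{lem:step} $j$ times, we obtain a sequence of type $(j+1,j)$. It also has type $(j,j+1)$, and hence type $(n-1,n)$. One more application gives a sequence of type $(n,1)$, hence of type $(1,n)$, and a last one gives type $(2,1)$.

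So for $k=r+j+2\le2r+2$ we have a zero-sum free sequence $T''$ over $C_n^k$ of length $k(n-1)-1$, together with elements $x_1,x_2$ such that $x_1$, $x_2$, and $x_1+x_2$ lie in $-M(T'')$. Then $T''x_1x_2$ is zero-sum free of length $k(n-1)+1$, a contradiction. Therefore $\nu(C_n^r)\le\dd(C_n^r)-1$, and equality follows from \eqref{basic}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEN} J.D.~Bovey, P.~Erd\H os, and I.~Niven, \emph{Conditions for a zero sum modulo $n$}, Canad. Math. Bull. \textbf{18} (1975), 27--29.

\bibitem{CS} F.~Chen and S.~Savchev, \emph{Long minimal zero-sum sequences in the groups $C_2^{r-1}\oplus C_{2k}$}, Integers \textbf{14} (2014), Paper A23.

\bibitem{Em69} P.~van Emde Boas, \emph{A combinatorial problem on finite abelian groups II}, Report ZW-1969-007, Math. Centre, Amsterdam, 1969.

\bibitem{Ga00} W.~Gao, \emph{On Davenport's constant of finite abelian groups with rank three}, Discrete Math. \textbf{222} (2000), 111--124.

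\bibitem{GGWZ} W.~Gao, A.~Geroldinger, G.~Wang, and X.~Zeng, \emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant}, arXiv:2611.24775.

\bibitem{GH} A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{GWY} A.~Geroldinger, G.~Wang, and W.~Yang, \emph{On a classical zero-sum invariant II: Disproof of a long-standing conjecture}, arXiv:2609.17127.

\bibitem{GY} A.~Geroldinger and W.~Yang, \emph{On a classical zero-sum invariant}, arXiv:2608.19090.

\bibitem{GS} R.L.~Graham and N.J.A.~Sloane, \emph{On the covering radius of codes}, IEEE Trans. Inform. Theory \textbf{31} (1985), 385--401.

\bibitem{Liu} C.~Liu, \emph{Davenport constants with growing binary rank}, arXiv:2610.38447.

\bibitem{MZ} D.~Mirandola and G.~Z\'emor, \emph{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory \textbf{61} (2015), 4928--4937; numbering as in arXiv:1501.06419.

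\bibitem{Ol} J.E.~Olson, \emph{A combinatorial problem on finite abelian groups I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{Sc} W.A.~Schmid, \emph{The inverse problem associated to the Davenport constant for $C_2\oplus C_2\oplus C_{2n}$, and applications to the arithmetical characterization of class groups}, Electron. J. Combin. \textbf{18} (2011), Paper P33.

\bibitem{Wa} H.N.~Ward, \emph{A bound for divisible codes}, IEEE Trans. Inform. Theory \textbf{38} (1992), 191--194.

\bibitem{Zh} K.~Zhao, \emph{On Davenport constant of the group $C_2^{r-1}\oplus C_{2k}$}, Electron. J. Combin. \textbf{30} (2023).

\end{thebibliography}

\end{document}
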